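\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{\textbf{Evolutionary rescue with an arbitrary Allee threshold: invasion fronts and travelling gaps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kanarek--Webb system, in which a population density is coupled with an evolving Allee threshold. Alfaro and Ducrot \cite{AD} proved that the population invades the whole line when the initial threshold is below $\frac12$. We show that a localized population invades {\it whatever the initial threshold} and, for compactly supported data, converges to a pair of explicit fronts of speed $1/\sqrt2$. For arbitrary data, invasion holds outside a set of times of density zero. This exceptional set cannot be removed: we construct solutions whose density at the origin collapses infinitely often. We also prove uniqueness and allow non-constant initial thresholds.

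\vspace{0.2in}\noindent\textbf{Key words}. Reaction-diffusion system, Allee effect, evolutionary rescue, pushed front, long time behaviour.

\vspace{0.1in}\noindent\textbf{Mathematics Subject Classification}. 35K45, 35B40, 35C07, 92D15.
\end{abstract}

\section{Introduction}

This paper is devoted to the large time behaviour of the system
\begin{equation}\label{pb}
\begin{cases}
u_t=u_{xx}+u(u-a^2)(1-u),&t>0,\ x\in\R,\\[3pt]
a_t=a_{xx}+2a_x(\ln u)_x-\e(1-u)a,&t>0,\ x\in\R,
\end{cases}
\end{equation}
where $\e>0$, with initial data
\begin{equation}\label{data}
u_0,a_0\in C(\R),\qquad 0\le u_0\le1,\quad u_0\not\equiv0,\quad 0\le a_0\le 1.
\end{equation}
The model is due to Kanarek and Webb \cite{KW}. The unknown $u$ is a population density, which declines when it lies below the Allee threshold $a^2$. The mean trait $a$ diffuses, is transported by gene flow, and is lowered by selection wherever $u<1$. The parameter $\e$ is the genetic variance.

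If $\e=0$ and $a_0$ is constant, \eqref{pb} is the classical bistable equation \cite{FM}. Small compactly supported populations then die out, and if $a_0^2>\frac12$ all compactly supported populations do. The simulations of \cite{KW} indicate that evolution can reverse this outcome, a phenomenon called {\it evolutionary rescue}.

Alfaro and Ducrot \cite{AD} gave the first proof. For constant $a_0\in(0,1)$ they constructed a solution and showed that $\limsup_{t\to+\infty}\sup_xu(t,x)=1$. Under the additional condition $a_0^2<\frac12$, they obtained {\it total invasion}:
\begin{equation}\label{TI}
u(t,x)\to1\quad\text{as }t\to+\infty,\text{ locally uniformly in }x\in\R.
\end{equation}
They left open uniqueness and the case of non-constant $a_0$. To our knowledge, theirs are the best results available for \eqref{pb}. A different model, structured by both space and threshold, was later studied by Alfaro, Girardin, Hamel and Roques \cite{AGHR}.

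It is natural to conjecture that \eqref{TI} holds without the condition $a_0^2<\frac12$. Our aim is to settle this question. The conjecture is true for localized populations, and we determine the speed and the shape of the invasion. It is false for general data.

\section{Main results}

We impose the initial condition on $u$ and $au$, since a mean trait has no meaning where there is no population.

\begin{definition}\label{def}
A solution of \eqref{pb}--\eqref{data} is a pair of $C^{1,2}((0,+\infty)\times\R)$ functions with $0<u\le1$ and $0\le a\le1$, which satisfies \eqref{pb} and is such that $(u,au)\to(u_0,a_0u_0)$ locally uniformly as $t\to0^+$.
\end{definition}

Every solution in the sense of \cite{AD} is a solution in this sense.

\begin{theorem}[Existence and uniqueness]\label{thE}
Problem \eqref{pb}--\eqref{data} has exactly one solution, and $a\le\sup a_0$. If $a_0$ is constant, then $a_0e^{-\e t}\le a\le a_0$.
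\end{theorem}

Our main result on rescue involves the profile $U(z):=1/(1+e^z)$.

\begin{theorem}[Rescue of a localized population]\label{thL}
Let $\e>0$, and assume \eqref{data} and $a_0(x)u_0(x)\to0$ as $|x|\to+\infty$. Then, as $t\to+\infty$,
$$
\sup_{x\in\R}a(t,x)\to0,\qquad \min_{|x|\le ct}u(t,x)\to1\quad\text{for all }0\le c<\frac1{\sqrt2}.
$$
If $u_0$ is compactly supported, there exist $\xi_\pm\in\R$ such that
$$
\lim_{t\to+\infty}\ \sup_{\pm x\ge0}\left|u(t,x)-U\left(\frac{|x|}{\sqrt2}-\frac t2-\xi_\pm\right)\right|=0.
$$
\end{theorem}

Thus $\e$ and $a_0$ affect only the two shifts, and neither the speed nor the profile. We next drop the localization.

\begin{theorem}[Rescue for arbitrary data]\label{thG}
For each $\e>0$ there exist $c_*,\delta_*,\sigma>0$ such that every solution of \eqref{pb}--\eqref{data} has the following properties.
\begin{itemize}
\item[(i)] $u(t,x)\ge\delta_*$ for all large $t$ and all $|x|\le c_*t$.
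\item[(ii)] For each $\delta>0$, the set of $t\in[0,T]$ such that $\min_{|x|\le\sqrt t}u(t,x)\le1-\delta$ has measure $O(\sqrt T)$ as $T\to+\infty$.
\item[(iii)] If $\sup a_0^2\le\frac12+\sigma$, or if $\e\ge\frac9{16}$, then \eqref{TI} holds.
\end{itemize}
\end{theorem}

This strengthens both conclusions of \cite{AD}. Our last result shows that (ii) cannot be upgraded to \eqref{TI}, even in the setting of \cite{AD}.

\begin{theorem}[Failure of total invasion]\label{thC}
For each $\delta\in(0,1)$ there is $\e_0>0$ with the following property. For every $\e\in(0,\e_0]$ and every constant $a_0\in(0,1)$ with $a_0^2\ge1-\e_0$, there is $u_0$ as in \eqref{data} such that
$$
\liminf_{t\to+\infty}u(t,0)\le\delta,\qquad\limsup_{t\to+\infty}u(t,0)=1.
$$
\end{theorem}

We do not determine the exact set of pairs $(\e,a_0)$ for which \eqref{TI} holds for all $u_0$. In particular, we do not know whether it fails for every $a_0^2>\frac12$ when $\e$ is small enough.

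The positive results rest on the observation that $ua^k$ is a subsolution of the heat equation when $k$ is large. The counterexample rests on {\it travelling gaps}: a retreating front is chased by a rescued population, which is faster but is slowed down by gene flow before it catches up.

Several tools are borrowed. The unknown $au$ appears in \cite{AD}. Convex functions of a ratio of two solutions are used in the generalized relative entropy method \cite{MMP}. The barriers of Section \ref{s3} are of the type introduced by Fife and McLeod \cite{FM} and, for pushed fronts, by Rothe \cite{Ro}, and we combine them with the squeezing idea of Chen \cite{Ch}. Lemma \ref{quad} uses the test function method \cite{MP} at the Fujita exponent of the half-line \cite{LM}. Claim \ref{cl} is inspired by the fact that a pushed front retains a proportion of each of its components \cite{GGHR}.

Section \ref{s3} collects facts on scalar equations. Theorems \ref{thE}--\ref{thG} are proved in Section \ref{s4}, and Theorem \ref{thC} in Section \ref{s5}.

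{\it In all proofs we replace $(u,a)(t,x)$ by $(u,a)(2t,\sqrt2x)$.} This doubles the two reaction terms and turns the speed $1/\sqrt2$ into $1$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Barriers for scalar equations}\label{s3}

We use the following consequence of \cite[Theorem 3.2]{FM}.
\begin{itemize}
\item[(FM)] For $0<\theta<\frac12$ there is $\ell>0$ such that, if $Z_t=Z_{xx}+2Z(Z-\theta)(1-Z)$, $0\le Z\le1$, and $Z(0,\cdot)\ge\frac34$ on an interval of length $\ell$, then $\min_{|x|\le ct}Z(t,x)\to1$ for every $0\le c<1-2\theta$.
\end{itemize}

We now consider the threshold $\theta=0$ in a frame moving with speed $1$. Set
$$
f(Z)=2Z^2(1-Z),\qquad \N[Z]=Z_t-Z_{zz}-Z_z-f(Z).
$$
Since $U'=-U(1-U)$, we have $\N[U]=0$. For $\lambda\in(0,\frac12]$, let
$$
\omega=U^\lambda,\qquad B^\pm[q,\xi](z)=(U\pm q\omega)(z-\xi).
$$
Both $B^+$ and the positive part of $B^-$ are nondecreasing in $\xi$.

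\begin{lemma}\label{bar}
There exist $\beta,q_0\in(0,\frac1{10})$ and $K,R\ge1$, depending on $\lambda$, such that $Kq_0\le\beta$ and the following holds.
\begin{itemize}
\item[(i)] If $q(t)$ and $\xi(t)$ are $C^1$, with $0\le q\le q_0$ and $|\xi'|\le\beta$, then
$$
\pm\N\big[B^\pm[q,\xi]\big]\ge(q'+\beta q)\omega+(\pm\xi'-Kq)U(1-U),
$$
the right-hand side being evaluated at $z-\xi$.
\item[(ii)] Let $q\ge0$, $0<s\le1$, and let $I$ be an interval. If $\pm(Z-B^\pm[q,\xi])\le0$ on $I$, and $\pm(Z-U(\cdot-\xi))\le-s$ on $I\cap[\xi-R,\xi+R]$, then
$$
\pm\Big(Z-B^\pm\big[2q+\tfrac{\beta s}{2K},\,\xi\mp s\big]\Big)\le0\quad\text{on }I.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) A computation gives
$$
\pm\N[B^\pm]=\pm\xi'U(1-U)+\big(q'+q\mu(U)\big)\omega-\xi'q\omega'+O(q^2\omega^2),
$$
where $\mu(U)=\lambda(1-U)(1+U-\lambda(1-U))-f'(U)$. Let $\beta=\lambda(1-\lambda)/4$. Since $\mu(0)=4\beta$ and $\mu(1)=2$, there is $K$ with $\mu(U)\omega\ge3\beta\omega-KU(1-U)$ on $\R$. If $q_0$ is small, each of the last two terms is at most $\beta q\omega$ in absolute value.

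(ii) Take $\xi=0$. On $[-R,R]$ it suffices to use $|U'|\le1$. Elsewhere we have $\omega(z)\le2\omega(z\pm s)$ and
$$
|U(z)-U(z\pm s)|\le3s\,\big(U(1-U)\big)(z\pm s)\le\tfrac{\beta s}{2K}\,\omega(z\pm s)
$$
for $R$ large, because $U(1-U)/\omega\to0$ at $\pm\infty$.
\end{proof}

Let $q_*,H\ge0$ with $q_*+H/\beta\le q_0$. The {\it standard barrier} with margin $H$, started from $B^\pm[q_*,\xi_*]$ at time $t_*$, is $B^\pm[q(t),\xi(t)]$ with
$$
q(t)=q_*e^{-\beta(t-t_*)}+H/\beta,\qquad\xi'=\pm Kq,\qquad\xi(t_*)=\xi_*.
$$
It satisfies
\begin{equation}\label{std}
\pm\N[B^\pm]\ge H\omega(z-\xi),\qquad|\xi(t)-\xi_*|\le\tfrac K\beta\big(q_*+H(t-t_*)\big).
\end{equation}
Hence a standard barrier started from the conclusion of (ii) keeps half of the gain $s$, up to an error $\frac K\beta(2q+H(t-t_*))$.

\section{Evolutionary rescue}\label{s4}

\subsection{Existence and uniqueness}

Throughout, we write
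$$
v=au,\qquad w=1-u,\qquad p=u-v,\qquad g=2w(u-a^2)\in[-2,2].
$$
The rescaled system is equivalent to
\begin{equation}\label{uv}
u_t=u_{xx}+gu,\qquad v_t=v_{xx}+(g-2\e w)v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thE}]
Write \eqref{uv} as $V_t=V_{xx}+F(V)$ with $V=(u,v)$. The functions $v^2/u$ and $v^3/u^2$, extended by $0$ at the origin, are Lipschitz on the triangle $\mathcal T=\{0\le v\le u\le1\}$. Hence so is $F$, and uniqueness follows.

For $\Lambda=2+2\e$, the map $V\mapsto V+F(V)/\Lambda$ preserves the inequalities $v\ge0$, $p\ge0$, $w\ge0$ that define $\mathcal T$. Picard iteration for
$$
V(t)=e^{t(\partial_x^2-\Lambda)}V_0+\int_0^t\Lambda e^{(t-s)(\partial_x^2-\Lambda)}\big(V+F(V)/\Lambda\big)(s)\,\d s
$$
therefore stays in the convex set $\mathcal T$. It yields a global solution, classical for $t>0$. Since $|g|\le2$, we have $u>0$ for $t>0$, and we set $a=v/u$. The bounds on $a$ follow from the maximum principle applied to $(\sup a_0)u-v$ and, for constant $a_0$, to $v-a_0e^{-2\e t}u$.
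\end{proof}

Two consequences will be used repeatedly. By parabolic estimates, translates of solutions are compact in $C^{1,2}_{\rm loc}$ away from the initial time. By Gronwall's lemma, any two solutions satisfy
\begin{equation}\label{dep}
|V-\tilde V|(t,x)\le Ce^{Ct}\sup_{y\in\R}e^{-|x-y|}|V_0-\tilde V_0|(y).
\end{equation}

\subsection{Decay of the threshold}

\begin{lemma}\label{key}
Let $k=2+2/\e$ and $\psi=ua^k$. Then
\begin{equation}\label{psi}
\psi_t\le\psi_{xx}-2w\psi.
\end{equation}
If $\delta>0$ and $\limsup_{|x|\to+\infty}u_0a_0^k<\delta^k/2$, then $\limsup_{t\to+\infty}\sup_xa(t,x)\le\delta$.
\end{lemma}

\begin{proof}
The gene flow term cancels the cross derivative, so that
$$
\psi_t-\psi_{xx}=(g-2k\e w)\psi-k(k-1)ua^{k-2}a_x^2.
$$
Since $g\le2w$, this gives \eqref{psi}. Under the second assumption, comparison with the heat equation gives $\psi\le\delta^k/2$ after some time $t_1$. From then on, $a>\delta$ implies $w\ge\frac12$. Let $m=\delta+e^{-\e(t-t_1)}$ and $\phi=v-mu$. Wherever $\phi>0$,
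$$
\phi_t-\phi_{xx}-g\phi=-2\e wv+\e(m-\delta)u\le\e u(m-a)\le0.
$$
As $\phi(t_1,\cdot)\le0$, we conclude that $a\le m$.
\end{proof}

\subsection{Arbitrary initial data}

We first show that a half-line cannot remain almost empty. Set $\delta_0=\frac12\min(\e,1)$.

\begin{lemma}\label{quad}
No solution satisfies $u\le\delta_0$ on $\{t\ge0,\ x\ge0\}$.
\end{lemma}

\begin{proof}
Suppose that one does. Let $A=\sqrt\e$ and $Z=u-v/A$. Since $a(A-a)\le\e/4$, in the quadrant we have
\begin{equation}\label{Z}
Z_t-Z_{xx}=2wu\Big[u+\frac aA\big(\e-u-a(A-a)\big)\Big]\ge u^2,\qquad|Z|\le Cu.
\end{equation}

Fix $\tau>0$ with $e^{-\e\tau}\le A/2$. For $t\ge\tau+1$, let $b(t)=\max_{[t-\tau,t]}u(\cdot,0)$. On $[t-\tau,t]\times[0,+\infty)$, the function $\phi(s,x)=v-e^{-\e(s-t+\tau)}u$ satisfies $\phi_s\le\phi_{xx}+(g-\e)\phi$. It is nonpositive at $s=t-\tau$ and at most $b(t)$ at $x=0$. Hence $\phi\le b(t)e^{102(s-t+\tau)-10x}$, and so
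\begin{equation}\label{Zlow}
Z(t,x)\ge\tfrac12u(t,x)-Cb(t)e^{-10x}.
\end{equation}
The Harnack inequality, followed by comparison with $u_t=u_{xx}-2u$, gives for all large $r$
\begin{equation}\label{har}
u(t+r,r)\ge ce^{-3r}b(t),\qquad u(r,\cdot)\ge ce^{-3r}\ \text{ on }[r+1,r+2],
\end{equation}
with $c$ independent of $r$ and $t$.

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. For $S\ge2$, set
$$
\chi(t)=\zeta^4\Big(\frac{t-r}{S^2}\Big),\qquad\Phi(t,x)=(x-r)\,\chi(t)\,\zeta^4\Big(\frac{x-r}S\Big).
$$
Multiply \eqref{Z} by $\Phi$ and integrate over $Q=(r,+\infty)^2$. This gives
$$
\iint_Qu^2\Phi+J_S\le C\iint_Qu\,|\Phi_t+\Phi_{xx}|,
$$
where
$$
J_S=\int_r^{+\infty}(Z\Phi)(r,x)\,\d x+\int_r^{+\infty}Z(t,r)\chi(t)\,\d t.
$$
By \eqref{Zlow} and \eqref{har}, the first integral in $J_S$ is at least $ce^{-3r}-Ce^{-9r}$, and $Z(t,r)\ge\frac12u(t,r)-Ce^{-7r}u(t+r,r)$. Since $\chi$ is nonincreasing and $u\le1$,
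$$
\int_r^{+\infty}u(t+r,r)\chi(t)\,\d t\le\int_r^{+\infty}u(t,r)\chi(t)\,\d t+r.
$$
For large $r$, the second integral in $J_S$ is thus at least $-Cre^{-7r}$. We can therefore fix $r$ so that $J_S\ge J>0$ for all $S$.

Finally, $\Phi_t+\Phi_{xx}$ vanishes outside $Q_S=\{t-r\ge S^2\text{ or }x-r\ge S\}\cap Q$, and it is bounded by $CS^{-2}(x-r)^{1/2}\Phi^{1/2}$. The Cauchy--Schwarz inequality yields
$$
\iint_Qu^2\Phi+J\le C\Big(\iint_{Q_S}u^2\Phi\Big)^{1/2}
$$
with $C$ independent of $S$. Hence $\iint_Q(x-r)u^2<+\infty$. The right-hand side then tends to $0$ as $S\to+\infty$, which contradicts $J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]

\noindent{\bf First step: proof of (i).} There is $M=M(\e)$ with the following property. If a solution satisfies $u(t_0,x_0)\ge\delta_0$ with $t_0\ge1$, then for either sign there is a point $(t,x)$ with
$$
u(t,x)\ge\delta_0,\qquad1\le t-t_0\le M,\qquad1\le\pm(x-x_0)\le M.
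$$
Otherwise, compactness would provide a solution with $u(0,0)\ge\delta_0$ and $u\le\delta_0$ on $\{t\ge1,\ \pm x\ge1\}$, contrary to Lemma \ref{quad}.

Lemma \ref{quad} also provides a first point $(t_0,x_0)$. Given $x$, we iterate the property, always stepping towards $x$. After a time at most $M|x-x_0|$, the resulting chain of points stays within distance $M$ of $x$. So, for $t$ large and $|x|\le t/(2M)$, it meets $[t-M-1,t-1]\times[x-M,x+M]$. The Harnack inequality gives $u(t,x)\ge\delta_*(\e)$, and we may assume $\delta_*<\frac12$.

\smallskip\noindent{\bf Second step: proof of (ii).} The function $\varphi(x)=1/\cosh(x/\sqrt T)$ satisfies $\varphi''\le\varphi/T$. Testing \eqref{psi} against it, we get
\begin{equation}\label{diss}
\int_0^T\!\!\int_\R w\psi\varphi\le\int_\R\varphi=\pi\sqrt T.
\end{equation}
Given $\delta$, there is $M'$ such that
$$
t\ge M',\quad|x|\le\sqrt t,\quad u(t,x)\le1-\delta\quad\Longrightarrow\quad\int_{t-M'}^t\int_{x-M'}^{x+M'}w\psi\ge\frac1{M'}.
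$$
Indeed, otherwise (i) and compactness give an entire solution with $u\ge\delta_*$, $u(0,0)\le1-\delta$, and $wa=0$ for $t\le0$. Then $u_t=u_{xx}+f(u)$ for $t\le0$. Comparison with the corresponding ODE, started at arbitrarily negative times, forces $u(0,0)=1$, a contradiction.

Integrating this implication over the exceptional times and using \eqref{diss} proves (ii).

\smallskip\noindent{\bf Third step: proof of (iii).} Choose $\theta=\frac12+\sigma\in(\frac12,1)$ such that $\int_{\delta_*}^1s(s-\theta)(1-s)\,\d s>0$, and assume $\sup a_0^2\le\theta$. For $m<1$ close to $1$, the solution of
$$
\phi''+2\phi(\phi-\theta)(1-\phi)=0,\qquad\phi(0)=m,\quad\phi'(0)=0,
$$
decreases to $\delta_*$ at some points $\pm l$. Fix $r>0$. By (ii), $u\ge m$ on $[-r-l,r+l]$ at some arbitrarily large time. By (i), we may then compare $u$ with $\phi(\cdot-x)$ on $[x-l,x+l]$ at all later times, for each $|x|\le r$. This proves \eqref{TI}.

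Assume now $\e\ge\frac9{16}$. By (i), it suffices to show that an entire solution with $u\ge\delta_*$ has $u\equiv1$. Let $Z=w-2p$. Since $a(3-2a)\le\frac98$ and $Z\le w$,
$$
Z_t-Z_{xx}=2wu\big[(a^2-u)(3-2a)-2\e a\big]\le-2wu^2\le-2\delta_*^2Z_+.
$$
As $Z$ is bounded and entire, $Z\le0$. This means $u\ge\frac13$ and $a\le\frac{3u-1}{2u}$, whence
$$
u-a^2\ge\frac{(1-u)^2(4u-1)}{4u^2}\ge\frac34(1-u)^2.
$$
So $u_t\ge u_{xx}+\frac12(1-u)^3$, and comparison with the ODE gives $u\equiv1$.
\end{proof}

\subsection{Localized initial data}

\begin{proof}[Proof of Theorem \ref{thL}]

\noindent{\bf First step: spreading.} By Lemma \ref{key}, $\sup_xa\to0$. Given $\theta\in(0,\frac12)$, Theorem \ref{thG}(ii) provides a time after which $a^2\le\theta$, and at which $u\ge\frac34$ on an interval of length $\ell$. By (FM) and comparison, $\min_{|x|\le ct}u\to1$ for all $c<1-2\theta$, and hence for all $c<1$.

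From now on $u_0$ is compactly supported. By symmetry, it suffices to treat $x\ge0$. With $z=x-t$, we have $\N[u]=-h$, where $h=2a^2uw$.

\smallskip\noindent{\bf Second step: a lower barrier.} After some time $t_1$, we have $w_t\le w_{xx}-w$ on $|x|\le0.9t$. There, by comparison,
$$
w\le e^{t_1-t}+e^{(x-0.9t)/2}+e^{(-x-0.9t)/2}.
$$
Thus $w\le Ce^{-t/5}$ on $|x|\le t/2$. On the other hand, \eqref{psi} gives $\psi\le Ce^{t/16-|x|/4}$. Since $h\le2\min(w,\psi^{2/k})$, there is $\lambda\in(0,\frac15]$ with
$$
0\le h\le Ce^{-\lambda(t+|x|)},\qquad w(t,0)\le Ce^{-\lambda t}.
$$
We apply Lemma \ref{bar} with this $\lambda$. For $t\ge t_*$, take
$$
q(t)=q_0e^{-\min(\beta/2,\lambda)(t-t_*)},\qquad\xi'=-Kq,\qquad\xi(t_*)=-t_*.
$$
Then $t+\xi(t)\ge0$. If $t_*$ is large, $B^-=B^-[q,\xi]$ therefore satisfies
$$
-\N[B^-]\ge\tfrac\beta4\,qe^{-\lambda x}\ge h\quad\text{for }x\ge0,\qquad B^-\le1-q\le u\quad\text{at }x=0.
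$$
At $t=t_*$, we have $B^-\le1-q_0$, and $B^-\le0$ for $x$ larger than a constant independent of $t_*$. By the first step, $B^-\le u$ at that time if $t_*$ is large. Hence $u\ge B^-[q(t),\xi(t)]$ for $x\ge0$ and $t\ge t_*$, where $q(t)\to0$ and $\xi(t)$ is bounded.

\smallskip\noindent{\bf Third step: convergence.} Let $\Xi$ be the set of $\xi\in\R$ such that, for every $q>0$, one has $u\le B^+[q,\xi]$ on $\R$ for all large times. Since $\N[u]\le0$, standard barriers with $H=0$ show that
\begin{equation}\label{Xi}
u\le B^+[q,\xi]\text{ at some time, with }q\le q_0\quad\Longrightarrow\quad\xi+Kq/\beta\in\Xi.
\end{equation}
So $\Xi$ is nonempty, and it is bounded below by the second step. Its infimum $\xi_+$ belongs to $\Xi$, because $B^+[q,\xi+s]\le B^+[2q+Cs,\xi]$ for $0\le s\le1$.

Any limit $u_\infty$ of time translates of $u$, in the moving frame, satisfies $\N[u_\infty]=0$ and $u_\infty\le U(\cdot-\xi_+)$. Suppose that equality fails somewhere. By the strong maximum principle, the inequality is then strict on $\R$ at some time. Lemma \ref{bar}(ii), with a small $s>0$ and an arbitrarily small $q$, together with \eqref{Xi}, gives $\xi_+-s/2+2Kq/\beta\in\Xi$. This contradicts the definition of $\xi_+$.

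Hence $u\to U(z-\xi_+)$ locally uniformly in $z$. The upper and lower barriers make the convergence uniform on $x\ge0$.
\end{proof}

\section{Failure of total invasion}\label{s5}

In this section $a_0\in(0,1)$ is constant and $\eta=1-a_0^2$, so that $1-a^2\ge\eta$. For a large integer $n$, set
$$
L=100n,\qquad T=e^{93n},\qquad\rho=q_1=e^{-94n},\qquad q_2=e^{-96n},\qquad\iota=e^{-200n},
$$
and assume $0<\e,\eta\le\iota/4$. We write $\omega_1,B_1^\pm$ for the objects of Section \ref{s3} with $\lambda=\frac1{100}$, and $\omega_2,B_2^\pm$ for those with $\lambda=\frac12$. The constants $\beta,K,q_0$ always refer to the barrier at hand.

\subsection{Travelling gaps}

\begin{definition}
Let $\bar w,\bar p\ge0$ satisfy $\bar p+\bar w/\eta\le\iota$. A solution has a {\rm gap} at $(t_0,X)$ with errors $(\bar w,\bar p)$ if, at time $t_0$ and with $z=x-X$,
\begin{align}
u&\le B_1^+[q_1,-L]&&\text{for }z\le4n,\tag{G1}\\
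w+20\rho e^{-z/2}&\ge B_2^-[q_2,L]&&\text{for }z\ge0,\tag{G2}\\
p&\le\rho e^{-z/2}+\bar p&&\text{for }z\ge0,\tag{G3}\\
w&\le B_2^+[q_2,L+2]+\bar w&&\text{for }z\in\R.\tag{G4}
\end{align}
\end{definition}

Thus the population is absent between $z=-L$ and $z=L$. Ahead of the gap, a front with $a\approx1$ retreats to the right. Behind it, we only assume that $u$ lies below an invading front.

We let the errors evolve by
$$
\bar w(t)=\bar we^{-\eta t},\qquad\bar p(t)=\bar p+(\bar w-\bar w(t))/\eta,
$$
which leaves $\bar p+\bar w/\eta$ unchanged.

\begin{proposition}\label{gap}
The following holds for all large $n$. If a solution has a gap at $(t_0,X)$ with errors $(\bar w,\bar p)$, then
$$
u(t_0+t,X+t+z)\le\rho\qquad\text{for }0\le t\le T,\ |z|\le2.
$$
Moreover, for some $|s|\le1$, it has a gap at $(t_0+T,X+T+s)$ with errors $(\bar w(T),\bar p(T))$, even with $q_1,q_2$ replaced by $q_1/2,q_2/2$.
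\end{proposition}

\begin{proof}
Take any sequence $n\to+\infty$, with corresponding parameters and solutions. It suffices to prove the conclusion along a subsequence. The symbols $o$ and $O$ refer to this limit, and $c,C$ do not depend on $n$.

We take $t_0=X=0$ and use the variables $(t,z)$ with $z=x-t$. Then
$$
\N[u]=-2a^2uw,\qquad\N[w]=-2(1-a^2)uw=-2(1+a)wp,
$$
$$
p_t=p_{zz}+p_z+gp+2\e wv.
$$
Set $E=\rho e^{-2t/T-z/2}$ and $H_i=q_ie^{-n/2}$. Note that $H_iT\to0$. By \eqref{std}, a standard barrier with margin $H_i$ and $q_*=o(1)$ moves by $o(1)$ during $[0,T]$.

\smallskip\noindent{\bf First step: the four bounds propagate up to small shifts.}

{\it Bound (G4).} Let $Z_4=w-\bar w(t)$. We have $f'(s)\le4s$ and $\bar w\le\eta/8$. So, wherever $Z_4\ge0$,
$$
\N[Z_4]\le-2\eta w(1-w)+\eta\bar w+4w\bar w\le\eta w(2w-\tfrac12)\le16\eta Z_4.
$$
A standard upper barrier with margin $H_2$ satisfies $\N[B_2^+]\ge16\eta B_2^+$. Hence $Z_4$ stays below the one started from (G4). In particular, on $[0,T]$,
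\begin{equation}\label{wup}
w\le Ce^{50n-z/2}+\bar w(t),\qquad w(t,L+3)\le\tfrac13.
\end{equation}

By (G1), $u(0,0)=o(\rho)$. Let $\tau\in(0,T]$ be maximal such that $u(t,0)\le\rho/10$ on $[0,\tau]$. We prove the other three bounds on $[0,\tau]$.

{\it Bound (G3).} We have $g\le2u$ and
$$
g=2w(1-a^2-w)\le\tfrac12(1-a^2)^2\le2(p/u)^2.
$$
Hence $g\le2p^{2/3}$. As also $g\le2w$,
$$
p_t-p_{zz}-p_z\le2p\min(p^{2/3},w)+2\e w.
$$
The function $P=E+\bar p(t)$ is a supersolution on $z\ge0$. Indeed, $P_t-P_{zz}-P_z=(\frac14-\frac2T)E+\bar w(t)$, while \eqref{wup} gives
$$
2P\min(P^{2/3},w)+2\e w\le2P^{2/3}E+4\iota w\le o(1)E+4\iota\bar w(t).
$$
Since $p\le u\le E$ at $z=0$, we obtain $p\le E+\bar p(t)$ for $z\ge0$.

{\it Bound (G2).} The last bound gives $\N[w]\ge-4E-4\iota w$. So $Z_2=w+20E$ satisfies
$$
\N[Z_2]\ge-4\iota Z_2+f(Z_2-20E)-f(Z_2)\quad\text{for }z\ge0,\qquad Z_2(t,0)\ge1.
$$
Let $B=B_2^-[q,\xi]$ with $q\le q_0$ and $|\xi-L|\le2$. For $0\le z\le L-5$, we have $B-20E\ge\frac23$, and $f$ decreases on $[\frac23,+\infty)$. For $z\ge L-5$, we have $E\le Ce^{-144n}\omega_2(z-\xi)$. In both cases,
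$$
4\iota B+f(B)-f(B-20E)\le H_2\,\omega_2(z-\xi).
$$
Standard lower barriers with margin $H_2$ are therefore subsolutions, and $Z_2$ stays above the one started from (G2). It follows that
\begin{equation}\label{i1}
u\le Ce^{z-L}+Cq_2+20E\le Ce^{-96n}\qquad\text{for }|z-4n|\le2.
\end{equation}

{\it Bound (G1).} We have $\N[u]\le0$. At $z=4n$, a standard upper barrier with margin $H_1$ and $|\xi+L|\le2$ is at least $cH_1e^{-1.04n}=ce^{-95.54n}$. By \eqref{i1}, this exceeds $u$. So, on $z\le4n$, $u$ stays below the barrier started from (G1), and
\begin{equation}\label{i2}
u\le Ce^{-95n}=o(\rho)\qquad\text{for }|z|\le2.
\end{equation}
Hence $\tau=T$, and the first assertion is proved.

These three comparisons can be {\it restarted} at any time of $[0,T]$, from any standard barrier with the same margin whose centre stays within distance $2$ of the original one.

\smallskip\noindent{\bf Second step: a gain at the retreating front.} Along a subsequence, $w(t,z+L)\to w_\infty(t,z)$ locally for $t>0$. By the first step, $\N[w_\infty]=0$ and $U\le w_\infty\le U(\cdot-2)$. By the strong maximum principle, one of these two inequalities is strict on $\R$ at $t=1$.

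We apply Lemma \ref{bar}(ii) at that time, with a small $s$ independent of $n$, and restart. We find $s_2\in(0,1)$, independent of $n$, such that at time $T$
\begin{equation}\label{gain2}
Z_2\ge B_2^-[q_2/2,L+\xi_2]\ \text{ for }z\ge0,\qquad Z_4\le B_2^+[q_2/2,L+2+\xi_4]\ \text{ on }\R,
\end{equation}
where $(\xi_2,\xi_4)$ equals either $(s_2,o(1))$ or $(o(1),-s_2)$.

\smallskip\noindent{\bf Third step: a gain at the invading front.} We show that, for some $s_1\in(0,1)$ independent of $n$,
\begin{equation}\label{gain1}
u(T,z)\le B_1^+[q_1/2,-L-s_1](z)\qquad\text{for }z\le4n.
\end{equation}

Suppose first that, along a subsequence, $p(t_n,-L-10)\le1-10^{-3}$ for some $t_n\in[1,T/2]$. Let $(u_\infty,v_\infty)$ be a limit of $(u,v)(t_n+t,z-L)$, defined for $t>-1$. Then $u_\infty\le U$ and $\N[u_\infty]\le0$. If $u_\infty(1,\cdot)$ touched $U$, the strong maximum principle would give $u_\infty\equiv U$ for $t\le1$. The equation would then force $v_\infty\equiv0$ there, so that
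$$
(u_\infty-v_\infty)(0,-10)=U(-10)>1-10^{-3},
$$
a contradiction. Hence $u_\infty(1,\cdot)<U$. Lemma \ref{bar}(ii) and a restart at time $t_n+1$ give \eqref{gain1}.

In the remaining case,
\begin{equation}\label{case2}
p(t,-L-10)\ge1-10^{-3}\qquad\text{for all }t\in[1,T/2].
\end{equation}
A population then follows the gap closely, and gene flow across the gap raises its threshold. This is the content of the next claim, which we prove below.

\begin{claim}\label{cl}
If \eqref{case2} holds, then $a^2\ge2/T$ on $[T/4,T/2]\times[-2L,4n]$.
\end{claim}

On this rectangle we thus have $\N[u]\le-\frac4Tu(1-u)$. Let $B=B_1^+[q_1,\xi(t)]$, where $\xi'=Kq_1-4/T$ and $\xi(T/4)=-L+o(1)$ is chosen so that $u\le B$ at $t=T/4$. By Lemma \ref{bar}(i),
$$
\N[B]\ge\beta q_1\omega_1-\tfrac4TU(1-U)\ge-\tfrac4TB(1-B).
$$
Moreover, $B\ge1$ for $z\le-2L$, and $B\ge u$ at $z=4n$ by \eqref{i1}. Hence $u\le B$ on $z\le4n$ up to time $T/2$. At that time $\xi=-L-1+o(1)$, and a restart gives \eqref{gain1}.

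\smallskip\noindent{\bf Fourth step: recentring.} Take $s=s_2$ in the first alternative of \eqref{gain2}, and $s=-\min(s_1,s_2)$ in the second. Then
$$
-s_1\le s,\qquad\xi_4\le s\le\xi_2,\qquad E(T,z)\le\rho e^{-(z-s)/2}.
$$
By \eqref{gain2}, \eqref{gain1} and the bound $p\le E+\bar p(t)$, conditions (G1)--(G4) hold at time $T$ in the variable $z-s$, with $q_1,q_2$ halved. On the strips $[4n,4n+1]$ and $[-1,0]$, which the shift may add to the domains, they follow from \eqref{i1} and \eqref{i2}.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl}]
Set $y=z+L+10$ and $\lambda=\frac1{100}$, and define $Y$ by $\sinh(\lambda Y)=T$. Then $L\le Y\le Cn$. We work in the rectangle
$$
D=\{n^2\le t\le T/2,\ -Y\le y\le2L+13\}.
$$

{\it Behind the front.} The function $Z=1-p-10^{-3}$ satisfies
$$
Z_t-Z_{yy}-Z_y\le2u(1-a)(a^2-u)_+\le\tfrac12(1-a)a^4\le\tfrac1{20}.
$$
The term $(a^2-u)_+$ vanishes unless $p<a^2(1-a)<\frac14$. Hence $Z_t-Z_{yy}-Z_y\le\frac18Z_+$. By \eqref{case2} and comparison, $Z\le e^{-y/2-(t-1)/8}$ for $y\le0$ and $1\le t\le T/2$. Since $w\le1-p$ and $g\le2w$, we get
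\begin{equation}\label{left}
u\ge\tfrac12,\qquad g\le\lambda/4\qquad\text{in }D\cap\{y\le0\}.
\end{equation}

{\it Inside the gap.} At $y=2L+13$, the first step gives $w\le\frac13$ and $p=o(1)$, so that $u\ge v\ge\frac12$. At $y=0$, we have $u\ge\frac12$. Comparison with $u_t=u_{yy}+u_y-2u$ yields
\begin{equation}\label{mid}
u\ge\tfrac12\max\big(e^{-2y},e^{y-2L-13}\big)-e^{-2(t-1)}\ge e^{-134n}\qquad\text{in }D\cap\{y\ge0\}.
\end{equation}

{\it A lower bound for $v$.} Define $m(t)$ and $\kappa(t)$ by
$$
m'=\tfrac\lambda4m(1-e^{137n}m),\quad m(n^2)=e^{-300n},\qquad\kappa'=\tfrac\lambda8m,\quad\kappa(n^2)=-e^{-160n}.
$$
Then $m$ increases, $m\le e^{-137n}$, and $\kappa<Tm\le e^{-44n}$ on $[n^2,T/2]$. We show that, in $D$,
$$
v>\underline v:=\kappa u+m\sinh(\lambda y).
$$
At $t=n^2$, we have $\underline v<0$ by \eqref{mid}. At $y=-Y$, we have $\underline v<0$ by the choice of $Y$. At $y=2L+13$, we have $\underline v\le o(1)<v$.

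Suppose that there is a first contact point, and write $\mathsf S=\sinh(\lambda y)$ and $\mathsf C=\cosh(\lambda y)$ there. If $y\ge0$, then \eqref{mid} gives $a=\kappa+m\mathsf S/u=O(e^{-n})$, so that $g\ge-2a^2\ge-\lambda/4$. Together with \eqref{left}, this shows that $g\mathsf S\ge-\frac\lambda4\mathsf C$ for either sign of $y$. Using \eqref{uv} and $v=\underline v\le m(T+\mathsf C)$, we find at this point
\begin{align*}
0&\ge(\partial_t-\partial_y^2-\partial_y)(v-\underline v)\\
&=m(\lambda\mathsf C+\lambda^2\mathsf S+g\mathsf S)-m'\mathsf S-\kappa'u-2\e wv\\
&\ge\lambda m\mathsf C\big(1-\lambda-\tfrac14-\tfrac14-\tfrac18\big)-2\e m(T+\mathsf C).
\end{align*}
The last expression is positive because $\e T\to0$. Hence there is no contact point.

For $t\ge2n^2$ we have $m\ge\frac12e^{-137n}$, so $\kappa\ge ce^{-44n}$ on $[T/4,T/2]$. For such $t$ and for $-L\le y\le2L+13$, the inequality $v>\underline v$ and \eqref{left} give
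$$
a\ge\kappa-2e^{-137n}e^{n}\ge ce^{-44n}.
$$
Since $e^{-88n}\gg1/T$, the claim follows.
\end{proof}

\subsection{Construction of the initial datum}

We fix $n$ so large that Proposition \ref{gap} applies and $\rho<\delta$, and we set $\e_0=\iota/4$. We shall send gaps through the origin one after the other, and let the threshold recover in between.

Call a datum $u_0$ {\it healing} if $1-u_0$ is compactly supported and $\inf_xu(t,x)>a_0^2$ at some time.

\begin{lemma}\label{heal}
\begin{itemize}
\item[(i)] If $u_0$ is healing, then $(u,v)\to(1,a_0)$ uniformly on $\R$ as $t\to+\infty$.
\item[(ii)] For any datum $u_0$ and any $r>0$, some healing datum coincides with $u_0$ on $[-r,r]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Once $\inf_xu>a_0^2$, this infimum cannot decrease, and $w_t\le w_{xx}-cw$. Hence $w$ decays exponentially in $L^1\cap L^\infty$. The function $Z=a_0u-v\ge0$ vanishes initially and satisfies $Z_t\le Z_{xx}+Cw$. Therefore
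$$
\|Z(t,\cdot)\|_\infty\le C\int_0^t(1+t-s)^{-1/2}e^{-cs}\,\d s\to0.
$$

(ii) Let $\theta=\max(\frac34,a_0^2)$ and $0<\gamma<2^{-k-1}$. By Theorem \ref{thG}(ii), a spatially constant solution with initial density in $[\gamma,1]$ eventually exceeds $\theta$, and it then stays above $\theta$. By compactness, all these solutions exceed $\theta$ after a common time.

Modify $u_0$ outside $[-r,r]$ so that $u_0=\gamma$ for $|x|\ge r+1$. By Lemma \ref{key}, $a^2\le\frac13$ for large times. By \eqref{dep}, at any fixed large time, $u\ge\frac34$ outside a bounded set. So (FM) gives $u\to1$ uniformly on $\R$. Fix a time $t_1$ at which this solution, and all the constant ones above, have $\inf_xu>\theta$.

For large $j$, let $u_0^j$ be equal to $u_0$ for $|x|\le j$, equal to $1$ for $|x|\ge2j$, and affine in between. Any sequence of translates of the $u_0^j$, with $j\to+\infty$, has a subsequence converging locally uniformly to a translate of $u_0$ or to a constant in $[\gamma,1]$. By \eqref{dep}, $\inf_xu^j(t_1,x)>\theta$ for large $j$. Thus $u_0^j$ is healing.
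\end{proof}

\begin{lemma}\label{send}
Let $u_0^b$ be healing and $t_*>0$. For all large $X$, the solution with datum $u_0^X(x)=u_0^b(x)(1-U(x+X))$ satisfies $u(t,0)\le\rho$ for some $t\ge t_*$.
\end{lemma}

\begin{proof}
Let $V^\sharp$ be the solution with datum $1-U$. It has a gap at $(0,-L)$ with errors $(0,\eta)$. For (G1), this is because $u\le e^{-96n}\le q_1\omega_1(z+L)$ for $z\le4n$, and the other conditions are immediate. By Proposition \ref{gap}, for each $j\ge1$ it has a gap at some $(jT,X_j)$, with the same errors and with $q_1,q_2$ halved.

Let $V^b$ be the solution with datum $u_0^b$, and set $\bar w=\eta\iota/2$ and $\bar p=\iota/2$. By Lemma \ref{heal}(i), we can fix $j$ with $jT\ge t_*$ such that $w^b\le\bar w/2$ and $p^b\le\iota/3$ at time $jT$.

Consider the solution with datum $u_0^X$ at time $jT$, and let $X\to+\infty$. By \eqref{dep}, it becomes uniformly close to $V^b$ on $x\ge-X/2$, and to $V^\sharp(jT,\cdot+X)$ on $x\le-X/2$. For large $X$, it therefore has a gap at $(jT,X_j-X)$ with errors $(\bar w,\bar p)$. Indeed, the larger errors leave room in (G3) and (G4). The halving of $q_1,q_2$ leaves room in (G1) and (G2), the latter being nontrivial only on a bounded interval.

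We now apply Proposition \ref{gap} repeatedly. The centre of the gap starts to the left of the origin and moves with speed $1$, with a jump of size at most $1$ after each period $T$. It thus comes within distance $2$ of the origin, and at that time $u(t,0)\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We construct healing data $u_0^j$, starting from $u_0^0\equiv1$, and times $t_j\ge j$ such that, for $j\ge1$,
$$
u^j(t_i,0)<\delta\quad(1\le i\le j),\qquad|u_0^{j}-u_0^{j-1}|\le4^{-j}\quad\text{on }[-j,j].
$$
Given $u_0^{j-1}$, we apply Lemma \ref{send} with $t_*=j$, which provides $t_j$. We then apply Lemma \ref{heal}(ii) to the resulting datum, which provides $u_0^j$. If first $X$ and then $r$ are taken large enough, \eqref{dep} shows that all the required inequalities hold.

The sequence $u_0^j$ converges locally uniformly to a continuous function $u_0$ with $0\le u_0\le1$ and $u_0(0)\ge\frac23$. By \eqref{dep}, the corresponding solution satisfies $u(t_i,0)\le\delta$ for every $i$. Finally, $\limsup_{t\to+\infty}u(t,0)=1$ by Theorem \ref{thG}(ii).
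\end{proof}

\end{document}
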